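# Spontaneous formation of travelling waves and solitons under the Evans heat flow algorithm in one-dimensional lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations show that the Evans heat flow algorithm can turn a random state of a one-dimensional lattice into a single travelling wave. We prove this in two settings and identify the mechanism. For the Fermi-Pasta-Ulam (FPU) β-model with a Gaussian thermostat, at any size and any positive field, random initial states converge to a stable travelling wave with probability tending to one as the temperature tends to zero. For the Toda lattice and nearby nonintegrable lattices, at any size and any energy, a weak field amplifies each nonlinear mode at a rate proportional to its velocity. These velocities are strictly ordered, so a slow thermostat removes every mode except the fastest. With energy feedback the survivor is an exact, exponentially stable soliton, supersonic at large energy.

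## I. Introduction

The heat conductivity of many one-dimensional lattices grows with their length [1]. One way to measure it is the nonequilibrium molecular dynamics (NEMD) algorithm of Evans [2], applied to chains by Maeda and Munakata [3]. A homogeneous field drives a heat current around a ring, and a thermostat absorbs the work done.

Zhang, Isbister and Evans [4] found numerically that above a critical field the FPU ring condenses into one supersonic soliton. They reported the same behaviour for the Toda potential and for the Nosé-Hoover thermostat. Their analytical description set the field and the thermostat to zero, and they left the mechanism open. Later simulations [5] showed that solitons and chaotic states coexist at small fields. We know of no proof that the driven equations have a stable travelling wave, or that random initial states reach one. The stability theorems for lattice solitons [6] concern infinite Hamiltonian chains.

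Here we prove existence, stability and generation from random initial states for the full driven equations. Theorem 1 treats the model and thermostat of Ref. [4] at low temperature. Theorem 2 treats arbitrary energies for chains close to Toda's, with slow thermostats.

Several tools have precedents. The weight $e^{-\Phi/2K_0}$ of Sec. III occurs in the Hamiltonian form of isokinetic dynamics [7]. Averaging in action variables has been applied to the damped KdV equation [8]. The velocities of Sec. IV are wave-action velocities in the sense of Whitham theory, and we compute them with a version of the Johnson-Moser formula [9]. Their ordering adapts a zero-counting argument used for solitons on periodic backgrounds [10].

Section II gives the equations and the theorems, Secs. III and IV give the proofs, and Sec. V describes what remains open.

## II. NEMD equations and travelling wave solutions

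Take $N\ge3$ unit masses on a ring, with $\sum q_j=\sum p_j=0$. Put
$$Q_j=q_j-q_{j-1},\quad W_j=U'(Q_j),\quad \Phi=\sum U(Q_j),\quad K=\tfrac12|p|^2,\quad H=K+\Phi .$$
In a heat field $F>0$ the equations of motion are
$$\dot q=p,\qquad \dot p=-\nabla\Phi+FD-\alpha p,\qquad D_j=-\tfrac12(W_j+W_{j+1})+\frac1N\sum_lW_l. \tag{1}$$
The total heat flux is $J=p\cdot D$, and $\dot H=FJ-2\alpha K$. We consider three thermostats:

- **Gaussian:** $\alpha=(FJ-\dot\Phi)/2K_0$, which holds $K$ at $K_0=(N-2)T/2$.
- **Slow Nosé-Hoover:** $\alpha=F\xi$ with $\dot\xi=F\nu(K-K_0)$ and $\nu,K_0>0$.
- **Energy feedback:** $\alpha=F\xi$ with $\xi=\eta(H-E)$ and $\eta,E>0$.

Let $S$ be the shift, $(Sq)_j=q_{j-1}$. A *travelling wave* of speed $V$ is a solution on which evolution for a time $1/V$ acts as $S$. We call it *stable* if its orbit attracts all nearby solutions exponentially. The sound speed is 1.

**Theorem 1.** Let $U(r)=r^2/2+\beta r^4/4$ with $\beta\ge0$, and use the Gaussian thermostat. Fix $N\geq3$ and $F_0>0$.

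(a) There is $c>0$ such that, whenever $0<F\le F_0$ and $\beta T\le cF$, Eq. (1) has a stable travelling wave with
$$V=\frac N\pi\sin\frac\pi N+O(\beta T),\qquad J=2K_0\Big[\cos\frac\pi N+O(\beta T)\Big].$$

(b) Fix $F\in(0,F_0]$ and draw the initial state from the equilibrium distribution, proportional to $e^{-\Phi/T}$ on $K=K_0$. The probability of converging to this wave is 1 if $\beta=0$, and tends to 1 as $\beta T\to0$.

The Toda potential is $U_T(r)=e^{-r}-1+r$. Its chain has action variables $I_1,\dots,I_{N-1}$, one for each wave number $2\pi k/N$. The solutions with only $I_1\ne0$ are Toda's cnoidal waves with a single crest on the ring [11]. We call them *one-soliton waves*.

**Theorem 2.** Let $U=U_T+F\tilde U$, where $\tilde U$ is any fixed smooth function. Fix $N\ge3$ and any probability density for the initial state, including $\xi$ in case (b).

(a) Use energy feedback with any $E>0$ and any fixed $\eta\ge\eta_0(N,E)$. For all small $F$, Eq. (1) has a stable travelling wave within $O(F)$ of the one-soliton wave of an energy $E_*=E+O(1/\eta)$. The probability of converging to it tends to 1 as $F\to0$. In this limit its mean flux tends to a positive value, and its speed tends to a value
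$$V_*\ge \frac{E_*}{6\Lambda\ln 2\Lambda},\qquad \Lambda=\sqrt{10(1+E_*)}. \tag{2}$$

(b) Use the Nosé-Hoover thermostat. For every $\delta>0$ there is $s_0$ with the following property. For every $s_1>s_0$ and all small $F$, with probability at least $1-\delta$,
$$I_2+\dots+I_{N-1}\le\delta I_1\qquad\text{for all } t\in[s_0/F,\ s_1/F].$$

The bound (2) does not involve $N$. At thermal energies $E=NT$ the soliton is therefore supersonic on all sufficiently long rings.

## III. Results for the FPU model

Divide $q$ and $p$ by $\sqrt{2K_0}$. Then $|p|=1$, and $\beta$ becomes $\epsilon=(N-2)\beta T$. With $\Pi$ the projection orthogonal to $p$, Eq. (1) reads $\dot p=\Pi(-\nabla\Phi+FD)$. Solutions exist for all time because $|\dot q|=1$.

### A. A Lyapunov function

We have $D\cdot\nabla\Phi=\frac12\sum(W_{j+1}^2-W_j^2)=0$ and $\alpha=FJ-\dot\Phi$. Differentiating $J$ therefore gives the exact identity
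$$\frac{d}{dt}\big(e^{-\Phi}J\big)=e^{-\Phi}\Big\{F|\Pi D|^2+\tfrac12\sum_jp_j^2\big[U''(Q_{j+1})-U''(Q_j)\big]\Big\}. \tag{3}$$
Until Sec. III C we take $\epsilon=0$. The sum then vanishes, so $\Psi=e^{-\Phi}J$ never decreases.

We first show that $\Psi$ becomes positive on almost every trajectory. The equilibrium measure is $\mu\propto e^{-(N-2)\Phi}dq\,dp$. The flow $\varphi_t$ has divergence $-(N-2)\alpha$ with respect to $dq\,dp$, hence $-(N-2)FJ$ with respect to $\mu$. Let $\mathcal N$ be the set of states with $J\le0$ at all future times. Since $\varphi_t\mathcal N\subset\mathcal N$,
$$\mu(\mathcal N)\ge\mu(\varphi_t\mathcal N)=\int_{\mathcal N}\exp\Big[-(N-2)F\int_0^tJ\,dt'\Big]d\mu .$$
The integrand is at least 1, so $J=0$ almost everywhere on $\mathcal N$. The set $\{J=0\}$ is null, and hence $\mu(\mathcal N)=0$.

Once $\Psi>0$, the trajectory stays in a compact set. On its limit set $\Psi$ is a positive constant, so $D=Jp$ by Eq. (3).

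Write $\nabla\Phi=\mathsf Aq$ and $D=\mathsf Bq$. On the Fourier amplitude $w_k$ of wave number $\kappa_k=2\pi k/N$, $1\le k\le N/2$, these matrices act as
$$\mathsf A=\omega_k^2,\qquad \mathsf B=-i\omega_kc_k,\qquad \omega_k=2\sin\frac{\pi k}N,\qquad c_k=\cos\frac{\pi k}N .$$
On the limit set $\dot\Phi=\mathsf Aq\cdot\mathsf Bq/J=0$. Thus $J$ is constant there and $\dot p=-\mathsf Aq$. Differentiating $\mathsf Bq=Jp$ gives $\mathsf B^2q=-J^2\mathsf Aq$, so every mode present has $c_k=J$.

Only one mode can satisfy this. Almost every trajectory therefore converges to one of the circles
$$C_k:\quad w_k\propto e^{-i\omega_kt},\quad w_l=0\ \ (l\ne k),\quad \alpha=Fc_k,\qquad 1\le k<N/2 .$$

### B. Selection of the longest wave

Linearize about $C_k$. A mode $l\neq k$ has exponents $\sigma$ given by
$$\sigma^2+Fc_k\sigma+\omega_l^2+iF\omega_lc_l=0. \tag{4}$$
Write $\sigma=-Fc_k/2\pm(x+iy)$ with $x\geq0$. For $c_l>0$, eliminating $y$ gives
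$$x^2-\frac{F^2\omega_l^2c_l^2}{4x^2}=\frac{F^2c_k^2}4-\omega_l^2 .$$
The left side increases with $x$. Evaluating it at $x=Fc_k/2$ shows that both roots decay if $c_l<c_k$, and that one grows if $c_l>c_k$. If $c_l=0$, both roots decay.

Each $C_k$ with $k\ge2$ is thus unstable to mode 1. By the centre-stable manifold theorem, the states converging to it form a null set. So almost every trajectory converges to $C_1$.

It remains to linearize within mode 1. When the other modes vanish, $u=w_1/\dot w_1$ obeys
$$\dot u=1+iu\,\mathrm{Im}\big[(\omega_1^2+iF\omega_1c_1)u\big].$$
The circle $C_1$ is the fixed point $u=i/\omega_1$, and its exponents satisfy
$$\sigma^2+Fc_1\sigma+2\omega_1^2=0. \tag{5}$$
Both decay, so $C_1$ is stable. It has speed $\omega_1/\kappa_1$ and flux $c_1$.

### C. The anharmonic chain

Define a return map by flowing until the phase of $\dot w_1$ has advanced by $2\pi/N$ and then applying $S^{-1}$. Its fixed points are travelling waves. At $\epsilon=0$ the return time on $C_1$ is $\tau=\kappa_1/\omega_1$, and the derivative of the map is block diagonal. Its multipliers are $e^{\sigma\tau}$ from Eq. (5), $e^{i\kappa_l+\sigma\tau}$ from Eq. (4), and their conjugates.

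For $F>0$ they lie inside the unit circle. For $F=0$ they are
$$e^{\pm2\pi i\sqrt2/N},\qquad \exp\Big[\frac{2\pi i}N\Big(l\pm\frac{\omega_l}{\omega_1}\Big)\Big],\qquad 2\le l\le N/2 .$$
None of these equals 1, because $0<\omega_l/\omega_1<l$. By the implicit function theorem the fixed point persists for small $\epsilon$, uniformly in $F\in[0,F_0]$. The fixed point and the derivative of the map both change by $O(\epsilon)$.

For small $F$, the real parts of the exponents are $-Fc_1/2$ and $-F(c_1\pm c_l)/2+O(F^2)$. The two roots in each block remain distinct. So there is a norm, uniformly equivalent to the Euclidean one, in which the derivative at $\epsilon=0$ has norm at most $1-c'F$. By compactness the same holds on the rest of $(0,F_0]$. The contraction survives when $\epsilon/F$ is small, which proves (a).

For (b), choose a compact subset of the basin of $C_1$ with measure at least $1-\delta$. It enters any given neighbourhood of $C_1$ within a bounded time. By continuous dependence on $\epsilon$, it lies in the basin of the perturbed wave for small $\epsilon$. The equilibrium measure converges in total variation as $\epsilon\to0$. This proves Theorem 1. ∎

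## IV. Results for Toda and nearby lattices

In this section $H$, $\Phi$, $W$ and $D$ refer to $U_T$. The potential $F\tilde U$ adds a Hamiltonian force of order $F$ to Eq. (1). Its other effects are $O(F^2)$.

### A. Action variables

Put $a_j=e^{-Q_{j+1}/2}$, so that $\prod a_j=1$. On $\ell^2(\mathbb Z)$ define the periodic Lax operator
$$(L\psi)_j=a_j\psi_{j+1}+p_j\psi_j+a_{j-1}\psi_{j-1}.$$
Its discriminant $\Delta(\lambda)$, the trace of the transfer matrix over one period, is monic of degree $N$. The spectrum consists of $N$ bands of positive length. They are separated by gaps $\mathcal G_1,\dots,\mathcal G_{N-1}$, which we number from the top and which may be closed. On the gaps put
$$\gamma=\frac1N\operatorname{arcosh}\frac{|\Delta|}2,\qquad I_k=\frac N\pi\int_{\mathcal G_k}\gamma\,d\lambda .$$

Henrici and Kappeler [12] proved that the phase space has global real-analytic canonical coordinates $z_k=\sqrt{2I_k}\,e^{i\theta_k}$, in which $H$ is an analytic function of $I$ alone, with
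$$H=\sum_k2\sin\frac{\pi k}N\,I_k+\frac1{4N}\sum_kI_k^2+O(|I|^3). \tag{6}$$
The Toda flow is $\dot\theta_k=\omega_k(I)=\partial H/\partial I_k$.

The shift $S$ is canonical and preserves each $I_k$, so it translates the angles. Since $S^N=1$, the translation does not depend on $I$. To first order in its amplitude, the harmonic wave $\cos(2\pi kj/N-\omega_kt)$ opens only the gap $\mathcal G_k$. Hence $S$ acts as $\theta_k\mapsto\theta_k+2\pi k/N$.

Brackets $\langle\cdot\rangle$ will denote the average over the angles. The average of a local quantity does not depend on the site $j$.

### B. Averaged action of the field and the friction

**Lemma 1.** There are functions $v_k(I)$, analytic on $\{I_1,\dots,I_{N-1}\ge0\}$, such that
$$\langle p\cdot\nabla_pI_k\rangle=I_k,\qquad \langle D\cdot\nabla_pI_k\rangle=v_kI_k .$$

*Proof.* Assume first that all gaps are open. For $\mathrm{Im}\,\lambda>0$ let $G=(L-\lambda)^{-1}$, and put $g_j=G_{jj}$ and $h_j=2a_jG_{j,j+1}-1$. Let $\psi^\pm$ be the solutions of $L\psi=\lambda\psi$ that decay at $\pm\infty$, and let $m^\pm=a_j\psi^\pm_{j+1}/\psi^\pm_j$. The usual formula for $G$ in terms of $\psi^\pm$ gives
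$$m^+-m^-=\frac1{g_j},\qquad m^++m^-=\frac{h_j}{g_j},\qquad m^+m^-=\frac{a_j^2g_{j+1}}{g_j}. \tag{7}$$
The diagonal of $(L-\lambda)G=1$ gives
$$(\lambda-p_j)g_j=\tfrac12(h_j+h_{j-1}). \tag{8}$$

Consider the first two flows of the Toda hierarchy, $\dot L=[B_n,L]$. Here $2B_n$ is the strictly lower triangular part of $L^n$ minus the strictly upper part. Both flows preserve each torus and its uniform measure. From $\dot\psi=B_n\psi$ and $L\psi=\lambda\psi$ one finds that $m^\pm$ obey $\dot m=Xm^2-Ym+Z$, with
$$(X,Y,Z)=\begin{cases}(1,\ \lambda-p_j,\ a_j^2),&n=1,\\ (\lambda+p_j,\ \lambda^2+d_j,\ a_j^2(\lambda+p_{j+1})),&n=2,\end{cases}$$
where $d_j$ does not depend on $\lambda$. Let a prime denote $\partial_\lambda$. Any two solutions of such a Riccati equation satisfy
$$\frac d{dt}\,\frac{(m^++m^-)'}{m^+-m^-}=\big[X(m^+-m^-)\big]'+\frac{2X'm^+m^--Y'(m^++m^-)+2Z'}{m^+-m^-}.$$
The left side averages to zero. Using Eq. (7) for $n=1$ and $n=2$, we obtain
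$$\Big\langle\frac1{g_j}\Big\rangle'=\langle h_j\rangle,\qquad \Big\langle\frac{\lambda+p_j}{g_j}\Big\rangle'=2\lambda\langle h_j\rangle-2\big\langle a_j^2(g_j+g_{j+1})\big\rangle. \tag{9}$$

We use the following facts from Floquet theory [13]. Let $y=\sqrt{\Delta^2-4}\sim\lambda^N$. It is imaginary on the bands and has sign $(-1)^k$ on $\mathcal G_k$. We have $g_j=-P_j/y$ and $h_j=-R_j/y$, where $P_j$ and $R_j$ are real monic polynomials of degrees $N-1$ and $N$. The polynomial $P_j$ has no zero in the interior of a band. On the gaps,
$$\frac{\partial(N\gamma)}{\partial p_j}=g_j,\qquad \sum_{j=1}^Ng_j=-N\gamma'. \tag{10}$$

On the real axis define the boundary values
$$\Gamma=-\tfrac12\mathrm{Re}\,\langle1/g_j\rangle,\qquad \Gamma_2=\mathrm{Re}\,\langle(\lambda+p_j)/g_j\rangle .$$
By Eq. (9) their derivatives have at most inverse square-root singularities, so both functions are continuous. Both vanish on the bands, where $1/g_j$ is imaginary. Hence $\gamma$, $\Gamma$ and $\Gamma_2$ vanish at the ends of every gap.

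Equation (10) gives $\partial I_k/\partial p_j=\pi^{-1}\int_{\mathcal G_k}g_j\,d\lambda$. By Eqs. (8) and (9) and an integration by parts,
$$\langle p\cdot\nabla_pI_k\rangle=\frac N\pi\int_{\mathcal G_k}(-\lambda\gamma'+2\Gamma')\,d\lambda=I_k .$$

For the field, $D_j=\frac12(a_{j-1}^2+a_j^2)-N^{-1}\sum_la_l^2$, so
$$\sum_jD_jg_j=\tfrac12\sum_ja_j^2(g_j+g_{j+1})+\gamma'\sum_la_l^2 .$$
The last term integrates to zero over a gap. Equation (9) then gives
$$\langle D\cdot\nabla_pI_k\rangle=\frac N\pi\int_{\mathcal G_k}\Big(-\lambda\Gamma'-\frac14\Gamma_2'\Big)d\lambda=\frac N\pi\int_{\mathcal G_k}\Gamma\,d\lambda .$$
The lemma therefore holds with
$$v_k=\int_{\mathcal G_k}\Gamma\,d\lambda\Big/\int_{\mathcal G_k}\gamma\,d\lambda. \tag{11}$$

Finally, $\langle D\cdot\nabla_pI_k\rangle$ is an analytic function of $z$ that does not depend on the angles, hence an analytic function of $I$. It vanishes at $I_k=0$, so $v_k$ extends analytically to closed gaps. ∎

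At $I=0$, Eq. (11) reduces to the phonon group velocity $\cos(\pi k/N)$. The ordering of the phonon velocities persists at all amplitudes.

**Lemma 2.** For every $I$, $\ v_1>v_2>\dots>v_{N-1}$.

*Proof.* Suppose first that all gaps are open. Put $P=\langle P_j\rangle$, $R=\langle R_j\rangle$ and $u=\Gamma-v_k\gamma$. On the gaps,
$$u'=\frac{\Sigma_k}{2y},\qquad \Sigma_k=R-2v_kP,$$
and $\Sigma_k$ is monic of degree $N$.

Since $u$ vanishes at both ends of each gap, $\Sigma_k$ has a zero in each gap. On $\mathcal G_k$ the integral of $u$ is zero, so $u$ also vanishes inside that gap, and $\Sigma_k$ has two zeros there. This accounts for all $N$ zeros.

Let $l<k$. Exactly $l-1$ zeros lie above the one in $\mathcal G_l$, and $y$ has sign $(-1)^l$ on this gap. So $u$ first increases and then decreases across $\mathcal G_l$. It is therefore positive there, and $v_l>v_k$ by Eq. (11).

By continuity, $v_l\ge v_k$ when some gaps are closed. Equality would make $\Sigma_l=\Sigma_k$. By continuity of roots, this polynomial would have two zeros in each of the closures of $\mathcal G_l$ and $\mathcal G_k$, and one in the closure of every other gap. These closures are disjoint, so it would have $N+1$ zeros, which is impossible. ∎

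### C. Selection of the soliton

The force from $\tilde U$ contributes an angle derivative to $\dot I_k$, which averages to zero. In the slow time $s=Ft$, Lemma 1 gives the averaged equations
$$\frac{dI_k}{ds}=(v_k-\xi)I_k,\qquad \frac d{ds}\ln\frac{I_k}{I_1}=-(v_1-v_k). \tag{12}$$
The thermostat has dropped out of the second equation. By Lemma 2 the ratios $I_k/I_1$, $k\geq2$, always decrease, and they do so at a uniform exponential rate on any set where $H$ is bounded.

To control $H$, put $\bar K=\langle K\rangle$ and $\bar v=\langle J\rangle/2\bar K$. Lemma 1 gives
$$2\bar K=\sum\omega_kI_k,\qquad \langle J\rangle=\sum\omega_kv_kI_k,\qquad \frac{dH}{ds}=2\bar K(\bar v-\xi). \tag{13}$$
The virial theorem and convexity give $2\bar K=\langle\sum Q_jW_j\rangle\ge\langle\Phi\rangle$. Hence $\bar K\ge H/3$.

Next, $|J|\le\sqrt{2H}\,|W|$. At bounded energy $|W|=O(\sqrt H)$. For any $\varepsilon>0$ we also have $|W|\le\varepsilon\sum Q_jW_j+C_\varepsilon$. So $\bar v$ is bounded at bounded energy, and $\bar v=o(\sqrt H)$ as $H\to\infty$.

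*Energy feedback.* Take $\eta$ so large that $\eta|H-E|>|\bar v|$ whenever $|H-E|\ge E/2$. By Eq. (13), every nonzero solution enters the shell $|H-E|<E/2$ and stays there. By Eq. (12), $I_k\to0$ for $k\ge2$ whenever $I_1(0)>0$.

On the $I_1$ axis, $\omega_1=2\bar K/I_1>0$. For large $\eta$, the function
$$f(I_1)=v_1-\eta(H-E)$$
therefore has negative derivative on the segment $E/4\le H\le2E$, and one zero $I_*$ there. Since $dI_1/ds=[f(I_1)+o(1)]I_1$, we get $I\to(I_*,0,\dots,0)$. The limiting energy is $E_*=E+v_1/\eta$.

*Nosé-Hoover.* Now $d\xi/ds=\nu(\bar K-K_0)$. We claim that $H$ is bounded on any interval on which $\xi\ge-B$ for some $B\geq0$.

Put $x=\sqrt H$ and choose $\varepsilon>0$ with $8\varepsilon^2\le\nu$. Take $x_0\ge x(0)$ so large that $x\ge x_0$ implies $|\bar v|\le\varepsilon x$, $B\le\varepsilon x$ and $\bar K\ge2K_0$. In that region,
$$\frac{dx}{ds}=\frac{\bar K(\bar v-\xi)}x\le2\varepsilon\bar K\le\frac1{2\varepsilon}\frac{d\xi}{ds}.$$
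Integrating from the last time at which $x=x_0$ gives $\xi\ge2\varepsilon(x-x_0)-B$. If $x>3x_0$, this implies $\xi>\varepsilon x$, and so $dx/ds<0$. Thus $x\le3x_0$, which proves the claim.

Since $\xi\ge\xi(0)-\nu K_0s$, solutions exist for all $s\ge0$. If a solution spends only a finite time in $\{H\le6K_0\}$, then $\xi$ is bounded below, and so $H$ is bounded. In either case it spends an infinite time at bounded energy. Hence $I_k/I_1$ decreases to zero for every $k\ge2$.

*Return to the exact equations.* We use Anosov's averaging theorem [14]. Consider a smooth system whose slow variables move at speed $O(F)$ and whose angles obey $\dot\theta=\omega+O(F)$. Suppose the frequencies are rationally independent for almost every value of the slow variables. Take a compact set of initial data whose averaged solutions stay in the domain for $s\le s_1$. Then, for each $\rho>0$, the measure of the data whose slow variables depart from the averaged solution by more than $\rho$ before time $s_1/F$ tends to zero with $F$.

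Our domain is $\{\text{all }I_k>0\}$, which has full measure and is invariant under Eq. (12). The frequency condition holds because $H(I)$ is analytic and has a nonsingular Hessian at 0, by Eq. (6).

For Theorem 2(b), choose a compact set of initial slow variables in this domain with probability at least $1-\delta/2$. By Dini's theorem, the averaged ratio $\sum_{k\ge2}I_k/I_1$ is below $\delta/2$ on this set for all $s\ge s_0$. The averaged $I_1$ is bounded below on $[s_0,s_1]$. Anosov's theorem now proves (b).

For energy feedback, the same theorem gives the following statement. *Any fixed neighbourhood of the limiting one-soliton orbit is reached with probability tending to 1 as $F\to0$.* It remains to find an attractor whose basin contains such a neighbourhood.

### D. Flux and speed of the soliton

On the $I_1$ axis, advancing $\theta_1$ by $2\pi/N$ is the same as applying $S$. The speed is therefore $V=N\omega_1/2\pi$.

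Write $W_j=w(j-\frac12-Vt)+\text{const}$, where $w$ has period $N$ and mean zero. For the cnoidal wave, $w$ is a multiple of $\mathrm{dn}^2$ plus a constant [11]. It is thus symmetric about its single crest and monotone on either side. Its autocorrelation $\rho(r)=\int_0^Nw(x)w(x+r)\,dx$ is then even, nonconstant, of mean zero, and nonincreasing on $[0,N/2]$.

The equation of motion gives $p_j=-V^{-1}\int_{x-1/2}^{x+1/2}w$ at $x=j-Vt$. Since $N>2$,
$$\langle J\rangle=\frac1{2V}\int_{-1}^1\rho(r)\,dr>0 .$$
By Eq. (13), $v_1>0$ on the axis. In particular, $E_*$ tends to $E$ as $\eta\to\infty$ but never equals it.

For the speed, $U_T(r)\ge e^{-r}/2-1$ gives
$$\|L\|\le\sqrt{2K}+2\sqrt{2(1+\Phi)}\le\Lambda .$$
The zeros of $\Delta$ lie in the spectrum, so $|\Delta|\le(2\Lambda)^N$ and $\gamma\le\ln2\Lambda$ on the gaps. Hence $I_1\le(2N/\pi)\Lambda\ln2\Lambda$. Combining this with $\omega_1I_1=2\bar K\ge2E_*/3$ gives Eq. (2).

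### E. Existence and stability of the driven soliton

Define $\mathcal P_F$ by flowing from $\theta_1=0$ to $\theta_1=2\pi/N$ and then applying $S^{-1}$. Use the coordinates $\mathbf x=(I_1-I_*,z_2,\dots,z_{N-1})$. The map $\mathcal P_0$ has return time $\tau=2\pi/N\omega_1$. It fixes $I_1$ and multiplies $z_k$ by $e^{i\phi_k}$, where
$$\phi_k=\frac{2\pi}N\Big(\frac{\omega_k}{\omega_1}-k\Big).$$
In particular, it preserves $|\mathbf x|$.

*Absence of resonances.* We need the numbers $1$ and $e^{\pm i\phi_k}$, $k\geq2$, to be distinct at $\mathbf x=0$. A coincidence means that one of
$$\frac{\omega_k}{\omega_1},\qquad\frac{\omega_k+\omega_l}{\omega_1},\qquad\frac{\omega_k-\omega_l}{\omega_1}\quad(k\ne l\text{ in the last})$$
equals an integer $n$ congruent modulo $N$ to $k$, $k+l$ or $k-l$ respectively.

These ratios are analytic along the $I_1$ axis. Suppose one were identically $n$. By Eq. (6), its numerator has zero derivative at $I_1=0$, while $\partial\omega_1/\partial I_1=1/2N$ there. This forces $n=0$. The first two ratios are positive at $I_1=0$, and the third has $n\not\equiv0$, so this is impossible.

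Coincidences therefore occur only at isolated energies. Since $E_*\to E$ and $E_*\ne E$, none occurs at $E_*$ when $\eta$ is large.

*The fixed point.* To first order in $F$, the change of $I_k$ under $\mathcal P_F$ is the integral of $\dot I_k$ along the unperturbed orbit. Average this change over $\theta_2,\dots,\theta_{N-1}$. By shift invariance the averaged integrand has period $2\pi/N$ in $\theta_1$, so the result is the full torus average,
$$F\tau(v_k-\xi)I_k+O(F^2). \tag{14}$$

Since $e^{i\phi_k}\ne1$, the fixed-point equations for the $z_k$ have a smooth solution $z_k=O(F)$. By Eq. (14), the remaining equation divided by $F$ is $\tau f(I_1)I_1+O(F)=0$. The zero $I_*$ of $f$ is simple. Hence there is a smooth branch of fixed points $\mathbf x_F=O(F)$, each an exact travelling wave.

*The multipliers.* The eigenvalues of $D\mathcal P_0(0)$ are simple, so their first-order shifts are the diagonal entries of the perturbation. Write the $z_k$ component of $\mathcal P_F$ as $e^{i\phi_k}z_k+F\zeta_k+O(F^2)$. The phase-averaged change of $I_k$ is, to first order in $F$,
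$$2FI_k\,\mathrm{Re}\big(e^{-i\phi_k}\partial\zeta_k/\partial z_k\big)\big|_{z=0}+O(F|z|^4),$$
where $z=(z_2,\dots,z_{N-1})$. Compare this with Eq. (14), using $\xi=v_1$ at $\mathbf x=0$. Up to $O(F^2)$, the multipliers have moduli
$$1+F\tau I_*f'(I_*),\qquad 1-\tfrac12F\tau(v_1-v_k)\quad(\text{twice for each }k\ge2). \tag{15}$$
All are less than 1, by Lemma 2 and $f'(I_*)<0$.

*A basin independent of $F$.* Move the origin to $\mathbf x_F$. Then make a linear change of coordinates $1+O(F)$, smooth in $F$, that brings the derivative to real block-diagonal form with each block a scalar times a rotation. Call the resulting map $\tilde{\mathcal P}_F$.

Because $\mathcal P_0$ preserves $|\mathbf x|$, the function
$$F^{-1}\big(|\tilde{\mathcal P}_F\mathbf x|^2-|\mathbf x|^2\big)$$
is smooth in $(\mathbf x,F)$, including at $F=0$. Its Taylor expansion in $\mathbf x$ starts with a quadratic form, which by Eq. (15) is at most $-2c|\mathbf x|^2$ for some $c>0$ independent of small $F$. Hence
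$$|\tilde{\mathcal P}_F\mathbf x|^2\le(1-cF)|\mathbf x|^2$$
on a ball whose radius does not depend on $F$.

So the wave is stable, and its basin contains a fixed neighbourhood of the one-soliton orbit. By Sec. IV C, that neighbourhood is reached with probability tending to 1. This proves Theorem 2. ∎

## V. Concluding remarks

Equations (12) and (15) give a mechanism for the soliton formation reported in Ref. [4]. The field amplifies each mode at the rate $Fv_k$, while the thermostat damps all modes equally. Only the fastest mode survives, and the transverse Lyapunov exponents of the resulting soliton are $-F(v_1-v_k)/2+O(F^2)$. Its flux stays finite as $F\to0$, so the apparent conductivity $\langle J\rangle/NTF$ diverges like $1/F$.

In both settings, the field needed to generate the wave vanishes in the integrable limit. For the FPU ring it tends to zero with the temperature. For a potential $U_T+\epsilon\tilde U$, any fixed positive multiple of $\epsilon$ suffices as $\epsilon\to0$.

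The theorems do not cover everything seen in the simulations:

- The FPU wave of Theorem 1 is weakly nonlinear and slightly subsonic.
- The supersonic solitons of Theorem 2 are obtained with slow thermostats. The Gaussian thermostat changes the Toda flow at order one and is not covered.
- The Nosé-Hoover statement concerns finite intervals of slow time and makes no claim about the soliton's amplitude.
- The smallness conditions depend on $N$. The supersonic FPU soliton at $\beta T\sim1$, and the dependence of the critical field on $N$, remain open.
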